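\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Xt}{\tilde{X}_0}
\newcommand{\ad}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
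\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Bad reduction and $R$-equivalence]{Bad reduction and adelic $R$-equivalence on random Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on almost every Fano hypersurface of dimension at least $4$ over a number field, each adelic point is $R$-equivalent, at all places simultaneously, to a rational point. There is no restriction on the degree within the Fano range. The main local result is that nodal reduction at a large prime creates no $R$-equivalence classes, whether or not the model is regular. As an application, we prove the full local--global conjecture for zero-cycles for a positive proportion of these hypersurfaces, over every number field with no small residue fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

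Let $X$ be a smooth, projective, rationally connected variety over a number field $k$. A conjecture of Colliot-Th\'el\`ene predicts that $X(k)$ is dense in the Brauer--Manin set of $X$. Suppose that $X \subset \P^n$ is a hypersurface of degree $d \le n$, with $n \ge 4$. Then $\Br X = \Br k$, so the prediction is that $X(k)$ is dense in $X(\ad_k)$.

Koll\'ar~\cite{Kollar:local} showed that $R$-equivalence divides each $X(k_v)$ into finitely many open classes. By Koll\'ar and Szab\'o~\cite{KS}, there is only one class for all but finitely many $v$. The conjecture therefore implies that the map
\begin{equation}\label{eq:main}
X(k) \longrightarrow \prod_v X(k_v)/R
\end{equation}
is surjective. The target of this map records the real connected component of an adelic point, its classes in the local Chow groups, and the values it gives to local Brauer classes. Bright~\cite{Bright} described those values, for classes of order prime to the residue characteristic, in terms of the special fibre of a regular model, and gave conditions under which local points realise all of them. Surjectivity of~\eqref{eq:main} is a global counterpart. It says that every combination of invariants realised by local points is realised by a single rational point.

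Weak approximation is known when $n+1 > (d-1)2^d$, by work of Birch and Skinner~\cite{Skinner}. To reach the whole Fano range, one can follow Poonen and Voloch~\cite{PV} and ask about almost all hypersurfaces. Over $\Q$, Browning, Le Boudec and Sawin~\cite{BLS} proved the Hasse principle for almost all Fano hypersurfaces other than cubic surfaces, and Browning and Zanoli~\cite{BZ} have settled that last case. These theorems say that the source of~\eqref{eq:main} is non-empty whenever the target is.

In this article we show that~\eqref{eq:main} is surjective for almost all $X$, over any number field, whenever $n \ge 5$ and $2 \le d \le n$. Averaging alone does not give this. It can impose conditions at places fixed in advance, whereas the bad places of $X$ move with $X$ and may be far larger than its coefficients. We cannot even assume that the given model is regular at those places. That would require a squarefree sieve for the discriminant, for which the known general method~\cite{Poonen} uses the $abc$ conjecture. We treat the moving bad places geometrically.

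Our result falls short of weak approximation itself, and it does not show that $X(k)$ is Zariski dense.

\subsection{Overview}

Section~\ref{sec:curves} constructs rational curves on a nodal hypersurface with prescribed behaviour at the nodes. In Section~\ref{sec:local}, we lift these curves to show that $R$-equivalence is trivial at a large place of nodal reduction (Theorem~\ref{thm:local}). We also show that, at any place, the $R$-equivalence classes can be detected uniformly under small changes of the equation. Section~\ref{sec:count} finds rational points satisfying finitely many local conditions, by a version of the second moment argument of~\cite{BLS,BZ}. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}; it includes a bound for the heights of the points. Section~\ref{sec:cycles} contains the application to zero-cycles.

\subsection{Notation}

We fix integers $n \ge 5$ and $2 \le d \le n$. Let $V$ be the affine space of forms of degree $d$ in $n+1$ variables, and let $X_f \subset \P^n$ be the zero scheme of a form $f$. We call a hypersurface over a field \emph{nodal} if, at each of its geometric singular points, an affine equation has non-degenerate Hessian. Smooth hypersurfaces count as nodal. Two $F$-points of a projective variety are \emph{$R$-equivalent} if they are joined by a chain of maps from $\P^1_F$, linked at $F$-points.

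The number field $k$ has degree $D$ and ring of integers $\O_k$. At an infinite place $v$, we put $n_v = [k_v:\RR]$ and write $|\cdot|_v$ for the Euclidean or Hermitian norm. At a finite place, $|\cdot|_v$ is the maximum norm, for the absolute value that scales Haar measure. For a vector or form over $k$, put $\|f\| = \max_{v \mid \infty} |f|_v$. A vector $x \in \O_k^{n+1}$ is \emph{unimodular} if its coordinates generate $\O_k$. The height $H$ on $\P^n(k)$ is normalised so that $H([x]) = \prod_{v\mid\infty} |x|_v^{n_v}$ for unimodular $x$.

Densities of subsets of $V(\O_k)$ are taken with respect to the sets
\[
V_A = \{ f \in V(\O_k) : \|f\| \le A \}, \qquad A \to \infty.
\]
``Almost all'' means all outside a set of density zero.

\section{Rational curves on nodal hypersurfaces}\label{sec:curves}

In this section, $\kappa$ is a pseudo-algebraically closed field of characteristic zero. Thus the $\kappa$-points of any geometrically irreducible $\kappa$-variety are Zariski dense. In particular, this applies to the irreducible component of a $\kappa$-scheme through a smooth $\kappa$-point. We use the following result of Koll\'ar and Szab\'o~\cite{KS}.

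\begin{fact}\label{fact:KS}
Let $Y$ be a smooth, projective, rationally connected variety over $\kappa$, and let $y_1,y_2 \in Y(\kappa)$. There is a $\kappa$-morphism $g \colon \P^1 \to Y$ with $g(0)=y_1$ and $g(\infty)=y_2$, such that $g^*T_Y$ is ample.
\end{fact}

Let $X_0 \subset \P^n_\kappa$ be a nodal hypersurface of degree $d$. Let $\Xt$ be its blow-up at the nodes, with exceptional divisor $E$. The geometric components of $E$ are smooth quadrics of dimension $n-2$, with normal bundle $\O(-1)$. Since $X_0$ is a Fano variety with canonical singularities, $\Xt$ is rationally connected~\cite{Zhang}.

The next lemma removes unwanted intersections of a curve with $E$ by attaching lines inside $E$. Hassett and Tschinkel~\cite{HT} used this device over an algebraically closed field.

\begin{lemma}\label{lem:curve}
Let $y_1,y_2$ be distinct points of $\Xt(\kappa)$, with $y_1 \notin E$. There is a smooth rational curve $C \subset \Xt$, defined over $\kappa$ and containing $y_1$ and $y_2$, such that:
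\begin{enumerate}[(i)]
\item $\H^1(C, N_C(-y_1-y_2)) = 0$, where $N_C$ is the normal bundle;
\item if $y_2 \notin E$, then $C$ does not meet $E$;
\item if $y_2 \in E$, then $C$ meets $E$ only at $y_2$, and does so transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ as in Fact~\ref{fact:KS} and precompose it with $s \mapsto s^4$, so that every summand of $g^*T_{\Xt}$ has degree at least $4$. The space of maps sending $0$ to $y_1$ and $\infty$ to $y_2$ is smooth at $g$. Its general member near $g$ is an embedding~\cite[II.3.14]{Kollar:book}. That member is also transversal to $E$: the first jet at any unmarked point varies freely, as does the tangent vector at $\infty$. Choose such a member over $\kappa$, and let $C_0$ be its image. The summands of $N_{C_0}$ have degree at least $4$.

Let $Z$ be the finite reduced scheme $(C_0 \cap E) \setminus \{y_2\}$. The lines of $E$ through a given point are parametrised by a smooth quadric of dimension $n-4 \ge 1$. Hence the choices of one line $\ell_e \subset E$ through each geometric point $e$ of $Z$ are parametrised by a Weil restriction from $Z$ to $\kappa$, which is geometrically irreducible.

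The lines through $e$ do not all lie in one plane. So a general one misses any given point other than $e$, and any given line not containing $e$. We may therefore choose a Galois-stable collection of lines $\ell_e$ which are pairwise disjoint and miss $y_2$. Then $\Gamma = C_0 \cup \bigcup_e \ell_e$ is a nodal curve of arithmetic genus zero, defined over $\kappa$.

The sheaf $N_\Gamma|_{\ell_e}$ consists of the sections of $N_{\ell_e}$ with at most a simple pole at $e$ in the direction of $C_0$; see~\cite[Section~2]{GHS}. That direction is transversal to $E$, so there is an exact sequence
\[
0 \to N_{\ell_e/E} \to N_\Gamma|_{\ell_e} \to \O_{\ell_e}(-1)(e) \to 0.
\]
The left-hand term is globally generated, because a smooth quadric is homogeneous, and the right-hand term is trivial. Also, $N_\Gamma|_{C_0}$ contains $N_{C_0}$ as a subsheaf of the same rank. Thus $N_\Gamma(-y_1-y_2)$ is globally generated on each component of $\Gamma$. As $\Gamma$ is a tree of rational curves, this bundle is globally generated and has vanishing $\H^1$.

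The Hilbert scheme of curves through $y_1$ and $y_2$ is therefore smooth at $\Gamma$, and a general deformation smooths every node. Choose a general deformation $C$ over $\kappa$. It satisfies~(i) by semicontinuity. Each line has intersection number $-1$ with $E$, so $C \cdot E$ is $1$ if $y_2 \in E$ and $0$ otherwise. Since $C$ contains $y_1$, it does not lie in $E$. This proves~(ii) and~(iii).
\end{proof}

\section{$R$-equivalence over local fields}\label{sec:local}

\subsection{Nodal reduction}

Our main local result is the following. For smooth special fibres, it is due to Koll\'ar and Szab\'o~\cite{KS}.

\begin{theorem}\label{thm:local}
There is a constant $p_0 = p_0(n,d) \ge d$ with the following property. Let $F$ be a finite extension of $\Q_p$, with $p>p_0$, and let $f \in V(\O_F)$. Suppose that $X_f$ is smooth over $F$ and that the reduction of $f$ defines a nodal hypersurface. Then $X_f(F)$ is non-empty and is a single $R$-equivalence class.
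\end{theorem}

No condition is placed on the valuation of the discriminant. In particular, $F$-points may reduce to the nodes, and the hypotheses are stable under finite extension of $F$. Before the proof, we note a consequence.

\begin{corollary}\label{cor:localCH}
Under the conditions of Theorem~\ref{thm:local}, the degree map $\CH_0(X_f) \to \Z$ is an isomorphism.
\end{corollary}

\begin{proof}
Fix $P \in X_f(F)$, and let $Q$ be a closed point with residue field $F'$. The $F'$-points defined by $P$ and $Q$ are $R$-equivalent. Pushing forward gives $[Q] = [F':F][P]$.
\end{proof}

We first prove the theorem in residue characteristic zero.

\begin{proposition}\label{prop:hensel}
Let $\O$ be a Henselian valuation ring with fraction field $F$, whose residue field $\kappa$ is pseudo-algebraically closed of characteristic zero. Let $\X \subset \P^n_\O$ be a hypersurface of degree $d$ with smooth generic fibre $X$ and nodal special fibre $X_0$. Then $X(F)$ is non-empty and is a single $R$-equivalence class.
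\end{proposition}

\begin{proof}
We use the usual lifting criterion for curves. Let $\Y$ be a projective $\O$-scheme of finite presentation, and let $\Gamma$ be a curve regularly embedded in its special fibre, with $\Y$ flat along $\Gamma$. Let $P,Q \in \Y(\O)$ reduce to distinct smooth points $\bar P, \bar Q$ of $\Gamma$. Suppose that
\begin{equation}\label{eq:lift}
\H^1(\Gamma, N_\Gamma(-\bar P - \bar Q)) = 0.
\end{equation}
Then the relative Hilbert scheme of curves containing $P$ and $Q$ is smooth over $\O$ at $\Gamma$. By Hensel's Lemma, $\Gamma$ lifts to a flat curve over $\O$ containing $P$ and $Q$.

\emph{Points with smooth reduction.} The smooth locus of $X_0$ has infinitely many $\kappa$-points, and they all lift to $X(F)$. Suppose that $P,Q \in X(F)$ have distinct smooth reductions. Lemma~\ref{lem:curve} gives a smooth rational curve through $\bar P$ and $\bar Q$ which lies in the smooth locus and satisfies~\eqref{eq:lift}. Lifting it shows that $P$ and $Q$ are $R$-equivalent. If the two reductions are equal, we compare both points with a third. So the points with smooth reduction all lie in one class.

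\emph{Points reducing to a node.} Let $Q \in X(F)$ reduce to a node, and let $g(x_1,\dots,x_n)$ be an affine equation for $\X$ near that node. The Hessian is invertible there, so Hensel's Lemma lifts the node to an $\O$-point at which the gradient of $g$ vanishes. After translating that point to the origin, we have
\[
g = \epsilon + q(x) + (\text{terms of degree at least } 3),
\]
where $q$ is a quadratic form with non-degenerate reduction. Since $X$ is smooth, $\epsilon \neq 0$, so $Q$ is not the origin. Let $t$ be a coordinate of $Q$ of least valuation. It is a non-zero element of the maximal ideal, and $g(Q)=0$ gives $\epsilon = t^2 c$ with $c \in \O$.

Blow up $\P^n_\O$ along $(t,x_1,\dots,x_n)$, and let $\Y$ be the strict transform of $\X$. Its generic fibre is $X$. In the chart $x = t\xi$, it is given by
\begin{equation}\label{eq:chart1}
c + q(\xi) + t(\cdots) = 0.
\end{equation}
In the chart $t = x_i w$, $x_j = x_i y_j$, with $y_i=1$, it is given by
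\begin{equation}\label{eq:chart2}
x_i w = t, \qquad c w^2 + q(y) + x_i(\cdots) = 0.
\end{equation}
The special fibre of $\Y$ therefore has two components. One is the blow-up of $X_0$ at our node. The other is the quadric
\[
T = \{ \bar c w^2 + \bar q(y) = 0 \} \subset \P^n_\kappa .
\]
They meet along the exceptional quadric $E_0 = T \cap \{w=0\}$. The point $Q$ lies in the chart~\eqref{eq:chart1}, with one coordinate $\xi_i$ equal to $1$. Its reduction $\bar Q$ is thus a smooth point of $T \setminus E_0$.

There is a $\kappa$-line $\ell$ through $\bar Q$ in the smooth locus of $T$. If $\bar c \ne 0$, this holds because the lines through $\bar Q$ form a smooth quadric of dimension $n-3$. If $\bar c = 0$, then $T$ is the cone over $E_0$. In that case, choose a $\kappa$-line in $E_0$ through the projection of $\bar Q$, which is possible as $n \ge 5$, and join $\bar Q$ to another $\kappa$-point of that line. In both cases the smooth locus of $T$ is geometrically homogeneous, so $N_{\ell/T}$ is globally generated. The line $\ell$ meets $E_0$ transversally in one $\kappa$-point $e$.

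Take any $P \in X(F)$ with smooth reduction in $X_0$. Apply Lemma~\ref{lem:curve} with $y_1 = \bar P$ and $y_2 = e$. The resulting curve $C$ avoids the other nodes, so we may view it in the special fibre of $\Y$. Put $\Gamma = C \cup \ell$.

By~\eqref{eq:chart2}, $\Y$ is smooth near $e$ over $\Spec \O[x_i,w]/(x_iw-t)$. Both branches of $\Gamma$ are transversal to $E_0$, so $\Gamma$ is \'etale near $e$ over $\Spec \kappa[x_i,w]/(x_iw)$. Away from $e$, the scheme $\Y$ is smooth over $\O$ along $\Gamma$. It follows that $\Y$ is flat along $\Gamma$, that $\Gamma$ is regularly embedded in the special fibre, and that $N_\Gamma$ restricts to $N_C$ and to $N_{\ell/T}$. The exact sequence
\[
0 \to N_C(-\bar P - e) \to N_\Gamma(-\bar P - \bar Q) \to N_{\ell/T}(-\bar Q) \to 0
\]
now gives~\eqref{eq:lift}.

So $\Gamma$ lifts to a curve through $P$ and $Q$. Near $e$, the lift is \'etale over $\{x_iw=t\}$, and $t \neq 0$. Its generic fibre is therefore a smooth curve of genus zero, and $Q$ is $R$-equivalent to $P$.
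\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use the method of Ax and Kochen. Suppose that there are counterexamples $(F_i,f_i)$ with residue characteristics tending to infinity, and take a non-principal ultraproduct. This is a Henselian valued field $F$. Its residue field has characteristic zero, and is pseudo-algebraically closed by the Lang--Weil estimates.

Smoothness and nodality are constructible conditions on the coefficients, so Proposition~\ref{prop:hensel} applies to $f=(f_i)$. Since $X_f(F)$ is non-empty, so is $X_{f_i}(F_i)$ for all $i$ in a set belonging to the ultrafilter. For these $i$, choose inequivalent points $P_i,Q_i$. The proposition joins $(P_i)$ to $(Q_i)$ by a finite chain of maps from $\P^1_F$. The existence of a chain with given length and degrees is a first-order condition. By \L o\'s's theorem it holds for some $i$, which is a contradiction.
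\end{proof}

\subsection{Variation of the equation}

Now let $v$ be any place of $k$. Let $\Omega_v$ be the set of $x \in k_v^{n+1}$ with $|x|_v=1$ if $v$ is finite, and with $1/2 \le |x|_v \le 1$ if $v$ is infinite. Write $\mu$ for Haar measure, giving the integers measure $1$ at finite places. We give $\P^n(k_v)$ the metric
\[
s_v(x,y) = \frac{|x \wedge y|_v}{|x|_v\, |y|_v} \le 1.
\]

\begin{definition}
Let $\U \subset V(k_v)$, and let $W \subset \P^n(k_v)$ be a ball. The pair $(\U,W)$ is \emph{admissible} if there is $c>0$ such that
\[
\mu\{ x \in \Omega_v : [x] \in W,\ |f(x)|_v \le \delta \} \ge c\, \mu\{ a \in k_v : |a|_v \le \delta\}
\]
for all $f \in \U$ and all $0<\delta \le 1$.
\end{definition}

\begin{lemma}\label{lem:const}
Let $f_0 \in V(k_v)$ define a smooth hypersurface, and let $\eta>0$. There are a neighbourhood $\U$ of $f_0$ and finitely many balls $W_i$ of diameter less than $\eta$, such that each $(\U,W_i)$ is admissible and, for every $f \in \U$:
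\begin{enumerate}[(i)]
\item $X_f$ is smooth, and the $W_i$ cover $X_f(k_v)$;
\item each set $X_f(k_v) \cap W_i$ lies in one $R$-equivalence class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x \in X_{f_0}(k_v)$. By~\cite{Kollar:local}, there is a $k_v$-morphism $g \colon \P^1 \to X_{f_0}$ with $g(0)=x$ and $g^*T_{X_{f_0}}$ ample. Consider the morphism $(f,h) \mapsto (f,h(0),h(\infty))$, from the relative scheme of maps from $\P^1$ to the fibre square of the universal hypersurface. It is smooth at $(f_0,g)$, and hence open on $k_v$-points nearby.

So there are neighbourhoods $\U$ of $f_0$, $W$ of $x$ and $W'$ of $g(\infty)$ such that, for $f \in \U$, every point of $X_f(k_v) \cap W$ is joined by a rational curve to every point of $X_f(k_v) \cap W'$. We take $W$ to be a ball of diameter less than $\eta$. After shrinking $\U$, the set $X_f(k_v) \cap W'$ is always non-empty. This gives~(ii) for $W$.

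Represent $x$ by an interior point of $\Omega_v$. Some partial derivative of $f_0$ is non-zero there. Replacing the corresponding coordinate by the value of $f$ is a local change of variables, whose Jacobian is bounded above and below for $f$ near $f_0$. So $(\U,W)$ is admissible after shrinking $\U$ again.

Finitely many of these balls cover the compact set $X_{f_0}(k_v)$. The form $f_0$ has no zero on the compact complement of their union, and the same is true of all nearby forms.
\end{proof}

\section{Counting points with local conditions}\label{sec:count}

We use two standard estimates.

\begin{fact}\label{fact:count}
\begin{enumerate}[(a)]
\item A nodal hypersurface of degree $d$ in $\P^n$ over $\mathbb{F}_q$ has $(q^n-1)/(q-1) + O(q^{n/2})$ smooth $\mathbb{F}_q$-points. The constant depends only on $n$ and $d$.
\item Let $H(L)$ be the height of the Pl\"ucker point of a line $L \subset \P^n_k$. There are $O(\Delta^{n+1})$ lines with $H(L) \le \Delta$. A line $L$ contains $O(1+Y^2/H(L))$ rational points of height at most $Y$. The constants depend only on $k$ and $n$.
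\end{enumerate}
\end{fact}

Part~(a) follows from Hooley's estimate for complete intersections with isolated singularities, in the uniform form of~\cite{GL}. In~(b), the first statement is due to Schmidt~\cite{Schmidt}, and the second is the usual lattice point bound in rank two.

Suppose that $f$ has nodal reduction at a finite place $v$, and let $M$ be a positive integer divisible by $v$. Part~(a) and Hensel's Lemma give
\begin{equation}\label{eq:density}
\mu\{x \in \Omega_v : M \mid f(x)\} \ge \bigl(1 - C_0 (\Nm v)^{-3/2}\bigr) |M|_v,
\end{equation}
where $C_0$ depends only on $n$ and $d$.

Fix a finite set $S$ of places, containing the infinite places and those with $C_0(\Nm v)^{-3/2} > 1/2$. Fix an admissible pair $(\U_v,W_v)$ for each $v \in S$. Let $\mathcal{F}_A$ be the set of $f \in V_A$ such that $f/A \in \U_v$ for all infinite $v$, $f \in \U_v$ for all finite $v \in S$, and $f$ has nodal reduction at every $v \notin S$.

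\begin{proposition}\label{prop:count}
There is a constant $C$ such that, for each fixed $\lambda \ge 1$, all but $(C/\lambda + o(1))\,\#V_A$ of the forms $f \in \mathcal{F}_A$ have a zero $P \in \P^n(k)$ with
\[
P \in W_v \text{ for all } v \in S, \qquad H(P)^{n+1-d} \le \lambda A^D .
\]
\end{proposition}

Following~\cite{BLS}, we compare the number of zeros with a purely local count. The idea of first discarding the points on lines of small height is taken from Browning and Zanoli~\cite{BZ}, who credit earlier work of Zanoli. A Gaussian weight will let us read all the second moments from a single formula.

In the rest of this section, implied constants may depend on $k$, $n$, $d$ and the pairs $(\U_v,W_v)$. They do not depend on $\lambda$ or on the parameter $m$ introduced below. The symbol $o(1)$ refers to $A \to \infty$ with $\lambda$ and $m$ fixed.

\subsection{Preliminaries}

Define $B$, $Y$ and $h$ by
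\[
Y = B^D, \qquad Y^{n+1-d} = \lambda A^D, \qquad h = (AB^d)^{-D}.
\]
Then $hY^{n+1} = \lambda$ and $B \le \lambda A$. Let $\Xi_0$ be the set of unimodular $x \in \O_k^{n+1}$ such that $x/B \in \Omega_v$ for all infinite $v$ and $[x] \in W_v$ for all $v \in S$. Each point of $\P^n(k)$ has $O(1)$ representatives in $\Xi_0$.

Let $\Xi \subset \Xi_0$ consist of those $x$ at which there vanish $n$ independent linear forms $l_i$ over $\O_k$ with $\|l_i\| \le B^{1/3}$.

\begin{lemma}\label{lem:discard}
We have $\#(\Xi_0 \setminus \Xi) = o(Y^{n+1})$.
\end{lemma}

\begin{proof}
By Minkowski's second theorem over $k$ (see~\cite{BV}), there are independent integral linear forms $l_1,\dots,l_n$ vanishing at $x$ with $\prod_i \|l_i\|^D \ll Y$. If $x \notin \Xi$, one of them has norm greater than $B^{1/3}$. The other $n-1$ then cut out a line through $[x]$ of height $O(Y^{2/3})$. By Fact~\ref{fact:count}(b) and dyadic summation, such lines contain in total
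\[
O\bigl(Y^{2(n+1)/3} + Y^{2+2n/3}\bigr) = o(Y^{n+1})
\]
points of height at most $Y$.
\end{proof}

Let $x,y \in \Xi$ with $[x] \neq [y]$, and let $L$ be the line joining them. Let $\g$ be the ideal generated by the coordinates of $x \wedge y$. We measure the closeness of $x$ and $y$ at all places by
\[
w(x,y) = \frac{H([x])H([y])}{H(L)} = \Nm\g \prod_{v \mid \infty} s_v(x,y)^{-n_v} \ge 1.
\]
Since $H(L) \le Y^2$ and $n+1>4$, Fact~\ref{fact:count}(b) gives
\begin{equation}\label{eq:w}
\sum_{[x] \ne [y]} w(x,y)^2 \ll \sum_{H(L) \le Y^2} \Bigl( \frac{Y^2}{H(L)} \Bigr)^4 \ll Y^{2(n+1)}.
\end{equation}

Give $V(k \otimes \RR)$ the Euclidean norm $|f|^2 = \sum_{v \mid\infty} |f|_v^2$. Choose $f \in V(\O_k)$ at random, with probability proportional to $\exp(-\pi|f|^2/A^2)$. Write $p_{x,y}(a,b)$ for the probability that $f(x)=a$ and $f(y)=b$.

\begin{lemma}\label{lem:pair}
The following estimates hold uniformly for $x,y \in \Xi$ with $[x] \neq [y]$, and for $a,b \in \O_k$, once $A$ is large.
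\begin{enumerate}[(i)]
\item The probability that $f(x)=a$ is $O(h)$.
\item We have $p_{x,y}(a,b) \ll h^2 w(x,y)$.
\item If $a,b \in \g$, then $p_{x,y}(a,b) = (1+o(1))\, e^{-\pi\rho^2/A^2}\, p_{x,y}(0,0)$, where
\[
0 \le \rho \ll \max_{v \mid \infty} \frac{|a|_v+|b|_v}{B^d s_v(x,y)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ and $I$ be the kernel and the image of the evaluation map $V(\O_k) \to \O_k^2$ at $x$ and $y$. The integral linear forms vanishing at $x$ take every value in $\g$ at $y$. Multiplying them by a form of degree $d-1$ with value $1$ at $y$ shows that $I \supset 0 \times \g$. By symmetry, $I \supset \g \times \g$. Since $I$ projects onto the first factor $\O_k$, its index is at most $\Nm\g$.

Consider the products of a linear form vanishing at $x$, a linear form vanishing at $y$ and a monomial of degree $d-2$. They span $\Lambda \otimes \Q$ over $k$, as one sees by moving $x$ and $y$ to coordinate points. By the definition of $\Xi$, the space $\Lambda \otimes \RR$ is therefore spanned by vectors of $\Lambda$ of length $O(B^{2/3}) = o(A)$. So $A$ times the length of the shortest non-zero vector of the dual lattice tends to infinity. Poisson summation gives, uniformly in the coset,
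\begin{equation}\label{eq:poisson}
\sum_{f \in f_0+\Lambda} e^{-\pi|f|^2/A^2} = (1+o(1)) \frac{A^{\operatorname{rank}_\Z \Lambda}}{\operatorname{covol}\Lambda}\, e^{-\pi\rho^2/A^2},
\end{equation}
where $\rho$ is the distance from $f_0$ to $\Lambda \otimes \RR$.

At each infinite place $v$, there is a form over $k_v$ of norm $O(1)$ which vanishes at $x$ and has absolute value $\gg B^d s_v(x,y)$ at $y$. Indeed, take $l\,l'^{\,d-1}$ for suitable linear forms $l,l'$ of norm $1$ with $l(x)=0$. The same holds with $x$ and $y$ exchanged. This gives the bound for $\rho$, and~(iii) follows from~\eqref{eq:poisson}.

The same form shows that $|\nu(x) \wedge \nu(y)|_v \gg B^{2d}s_v(x,y)$, where $\nu$ is the vector of monomials of degree $d$. Hence
\[
\operatorname{covol}\Lambda \asymp \frac{\prod_{v\mid\infty} |\nu(x) \wedge \nu(y)|_v^{n_v}}{[\O_k^2 : I]} \gg \frac{B^{2dD}}{w(x,y)}.
\]
The total Gaussian mass of $V(\O_k)$ is $\asymp A^{2D + \operatorname{rank}_\Z\Lambda}$, so~\eqref{eq:poisson} gives~(ii). The same argument for evaluation at $x$ alone, whose kernel has covolume $\asymp B^{dD}$, gives~(i).
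\end{proof}

\subsection{The second moment}

Let $m$ be an integer greater than all the residue characteristics in $S$. Put $M = m!$ and $\delta = m^{-2}$, and let
\[
\Sigma = \{ a \in M\O_k : \|a\| \le \delta A B^d \}.
\]
For large $A$, we have $\#\Sigma \asymp (\delta/M)^D h^{-1}$. Let $u_x(f)$ be $1$ if $f(x)=0$, and $0$ otherwise. Let $u'_x(f)$ be $1/\#\Sigma$ if $f(x) \in \Sigma$, and $0$ otherwise. Define
\[
Z(f) = \sum_{x \in \Xi} u_x(f), \qquad Z'(f) = \sum_{x \in \Xi} u'_x(f).
\]

\begin{lemma}\label{lem:var}
We have $\EE[(Z-Z')^2] \ll \lambda + \lambda^2/m + o(1)$.
\end{lemma}

\begin{proof}
We must sum $E_{x,y} = \EE[(u_x-u'_x)(u_y-u'_y)]$ over all pairs. There are $O(Y^{n+1})$ pairs with $[x]=[y]$. For each of them, Lemma~\ref{lem:pair}(i) gives $|E_{x,y}| \le \EE[u_x]+\EE[u'_x] \ll h$. They contribute $O(\lambda)$.

For the other pairs, $E_{x,y}$ is the average over $a,b \in \Sigma$ of
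\[
p_{x,y}(0,0) - p_{x,y}(a,0) - p_{x,y}(0,b) + p_{x,y}(a,b).
\]
Write $w=w(x,y)$. If $w>m$, then Lemma~\ref{lem:pair}(ii) gives $|E_{x,y}| \ll h^2 w \le h^2w^2/m$.

If $w \le m$, then $\Nm\g \le m$, so that $\Sigma \subset \g$. Moreover $s_v(x,y) \ge 1/m$ at each infinite place. Lemma~\ref{lem:pair}(iii) applies with $\rho/A \ll \delta m = 1/m$, and shows that each of the four probabilities is $(1+O(m^{-2})+o(1))\,p_{x,y}(0,0)$. So $|E_{x,y}| \ll (m^{-2}+o(1))h^2w$.

In both cases $|E_{x,y}| \ll (1/m+o(1))h^2w^2$. The result follows from~\eqref{eq:w}, since $hY^{n+1}=\lambda$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $c_1>0$, independent of $m$ and $\lambda$, such that $Z'(f) \ge c_1\lambda$ for all $f \in \mathcal{F}_A$, once $A$ is large.
\end{lemma}

\begin{proof}
We count the $x \in \Xi_0$ with $f(x) \in \Sigma$. At the infinite places, the conditions say that $x/B$ lies in a bounded semi-algebraic set of bounded complexity. Its volume is $\gg \delta^D$ by admissibility.

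At the places dividing $M$, the conditions are congruences to a modulus independent of $A$ and $f$. Their density is $\gg \prod_{v \mid M}|M|_v = M^{-D}$. This follows from admissibility at the places of $S$ and from~\eqref{eq:density} at the others, because $\prod_{v \notin S}(1-C_0(\Nm v)^{-3/2})$ is positive.

At the remaining places we only require $x$ to be primitive. Lattice point counting and M\"obius inversion show that this multiplies the density by at least $\zeta_k(n+1)^{-1}$, with a total error $o(Y^{n+1})$ that is uniform in $f$. The number of $x$ is thus $\gg (\delta/M)^D Y^{n+1}$ for large $A$. By Lemma~\ref{lem:discard}, the same holds with $\Xi$ in place of $\Xi_0$. Dividing by $\#\Sigma$ gives $Z'(f) \gg hY^{n+1} = \lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
If $f \in \mathcal{F}_A$ has no zero of the required kind, then $Z(f)=0$, and so $|Z(f)-Z'(f)| \ge c_1\lambda$. By Lemma~\ref{lem:var} and Chebyshev's inequality, this event has probability $O(1/\lambda+1/m)+o(1)$. Each element of $V_A$ has probability $\gg 1/\#V_A$. Taking $m \ge \lambda$ completes the proof.
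\end{proof}

\section{Surjectivity for rational points}\label{sec:main}

We now combine the local results with the count.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $n \ge 5$ and $2 \le d \le n$. For almost all $f \in V(\O_k)$, the hypersurface $X_f$ is smooth and the map
\[
X_f(k) \longrightarrow \prod_v X_f(k_v)/R
\]
is surjective.

More precisely, fix a finite set of places $S_0$, a number $\eta>0$ and a function $\psi$ tending to infinity. For almost all $f$, and for every $(P_v) \in X_f(\ad_k)$, there is $P \in X_f(k)$ such that:
\begin{enumerate}[(i)]
\item $P$ is $R$-equivalent to $P_v$ over $k_v$ for every place $v$;
\item $s_v(P,P_v) < \eta$ for every $v \in S_0$;
\item $H(P)^{n+1-d} \le \psi(\|f\|)\,\|f\|^D$.
\end{enumerate}
\end{theorem}

The last ingredient is Ekedahl's sieve; for number fields, see~\cite[Section~3]{BBL}.

\begin{fact}\label{fact:ekedahl}
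Let $\mathcal{Z} \subset V$ be a closed subscheme over $\O_k$ whose generic fibre has codimension at least $2$. The upper density of the set of $f$ which reduce into $\mathcal{Z}$ at some place of norm greater than $z$ tends to zero as $z \to \infty$.
\end{fact}

This applies to the locus of forms which do not define nodal hypersurfaces. That locus is closed. In characteristic zero it is a proper subset of the irreducible discriminant hypersurface, since a general singular hypersurface has a single node.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\varepsilon<1$. Choose a finite set $S$ as in Section~\ref{sec:count}, containing $S_0$ and all places of residue characteristic at most $p_0$. By Fact~\ref{fact:ekedahl}, we may enlarge $S$ so that the forms failing to have nodal reduction at some place outside $S$ have upper density less than $\varepsilon$. We discard those forms.

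For $v \in S$ and $\theta>0$, let $K_v$ be the compact set of $f \in V(k_v)$ with $|f|_v \le 1$ and $|\Disc f|_v \ge \theta$. Given $f \in V_A$, put $f_v = f/A$ at infinite places and $f_v=f$ at finite places. The discriminant locus has measure zero. So, for $\theta$ small and $A$ large, the proportion of $f \in V_A$ with $f_v \notin K_v$ for some $v \in S$ is less than $\varepsilon$. We discard these forms too, together with those having $\|f\| < \varepsilon A$.

Cover each $K_v$ by finitely many of the neighbourhoods given by Lemma~\ref{lem:const}. Choosing one neighbourhood and one of its balls at every $v \in S$ gives finitely many systems $(\U_v,W_v)_{v \in S}$ of admissible pairs. They do not depend on $A$ or $\lambda$. Apply Proposition~\ref{prop:count} to each system. If $\lambda$ is large enough, the exceptional forms for all the systems together make up a proportion less than $\varepsilon$ of $V_A$, for large $A$. We discard them as well.

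Let $f$ be a remaining form. Then $X_f$ is smooth. Let $(P_v)$ be an adelic point of $X_f$. By Lemma~\ref{lem:const}(i), one of our systems has $f_v \in \U_v$ and $P_v \in W_v$ for all $v \in S$. Proposition~\ref{prop:count} supplies $P \in X_f(k)$ which lies in every $W_v$ and satisfies
\[
H(P)^{n+1-d} \le \lambda A^D \le \lambda \varepsilon^{-D} \|f\|^D .
\]
This gives~(ii), and it gives~(iii) once $A$ is large. At $v \in S$, the points $P$ and $P_v$ are $R$-equivalent by Lemma~\ref{lem:const}(ii). At $v \notin S$, they are $R$-equivalent by Theorem~\ref{thm:local}.

The forms for which the conclusion fails therefore have upper density at most $4\varepsilon$. Since $\varepsilon$ was arbitrary, they have density zero.
\end{proof}

Real points which are $R$-equivalent lie in the same connected component, so we obtain the following.

\begin{corollary}
For almost all $f$, if $X_f$ has points in every completion of $k$, then every connected component of $X_f(k \otimes \RR)$ contains a rational point.
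\end{corollary}

\begin{remark}
Over $\Q$, the bound in~(iii) has the same shape as the bound in~\cite{BLS} for the smallest rational point. Thus every adelic $R$-equivalence class already appears at that height.
\end{remark}

\begin{remark}
Our proof does not cover surfaces or threefolds. The quadric $E$ in Lemma~\ref{lem:curve} then has dimension at most $2$, and it need not contain a line over the residue field.
\end{remark}

\section{Application: zero-cycles}\label{sec:cycles}

For an Abelian group $G$, put $\widehat G = \varprojlim_r G/rG$. Let $\CH_0'(X_v)$ be $\CH_0(X_{k_v})$ if $v$ is finite, and its quotient by the norms from $\bar k_v$ if $v$ is infinite. Conjecture~(E), which goes back to Colliot-Th\'el\`ene, Sansuc, Kato and Saito, asserts that the complex
\begin{equation}\label{eq:E}
\widehat{\CH_0(X)} \to \prod_v \widehat{\CH'_0(X_v)} \to \Hom(\Br X, \Q/\Z)
\end{equation}
is exact. See Harpaz and Wittenberg~\cite{HW} for its history and for the cases accessible by fibration methods. Tian and Xu~\cite{TX} have proved a cohomological form of it for separably rationally connected varieties with a smooth model over global function fields. Theorem~\ref{thm:main} gives unconditional cases over number fields, in every degree of the Fano range.

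\begin{theorem}\label{thm:E}
\begin{enumerate}[(a)]
\item The following holds for almost all $f \in V(\O_k)$. If $X=X_f$ has points in every completion, and $\CH_0(X_{k_v})$ is generated by $k_v$-points for every finite $v$, then~\eqref{eq:E} is exact.
\item There is a constant $q_0=q_0(n,d)$ such that, if every residue field of $k$ has at least $q_0$ elements, then~\eqref{eq:E} is exact for a set of $f$ of positive lower density.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that the map of Theorem~\ref{thm:main} is surjective. Fix $P \in X(k)$. Given a place $v$ and a point $Q_v \in X(k_v)$, choose $Q \in X(k)$ which is $R$-equivalent to $Q_v$ at $v$ and to $P$ everywhere else. The global cycle $[Q]-[P]$ then has class $[Q_v]-[P]$ at $v$ and class zero at all other places.

At a finite place $v$, the hypothesis and the finiteness of $X(k_v)/R$ show that finitely many classes $[Q_v]-[P]$ generate the degree-zero part of $\CH_0(X_{k_v})$. By Corollary~\ref{cor:localCH}, this part vanishes for all but finitely many $v$. At a real place, $\CH_0'(X_v)$ is killed by $2$ and generated by real points, so the same classes generate the kernel of the degree modulo $2$. At a complex place the group is zero.

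Let $(z_v)$ lie in the kernel of the right-hand map of~\eqref{eq:E}. It is orthogonal to $\Br k$. By class field theory, there is $e \in \widehat\Z$ such that $\deg z_v = e$ at all finite places and $\deg z_v \equiv e \pmod 2$ at all real places. So $(z_v) - e[P]$ is a finite $\widehat\Z$-linear combination of classes $[Q_v]-[P]$, each supported at one place. All of these are global.

(b) In any characteristic, a general hypersurface of degree $d$ in $\P^n$ is smooth and separably rationally connected~\cite{CZ}. For each of the finitely many primes $p \le p_0$, such hypersurfaces form a non-empty open subset of $V$ over $\mathbb{F}_p$. Choose $q_0$ so that each of these open sets has a point over every finite field of that characteristic with at least $q_0$ elements.

Consider the forms $f$, with $X_f$ smooth, which satisfy the following conditions:
\begin{itemize}
\item $f$ takes both signs at each real place;
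\item $f$ has smooth, separably rationally connected reduction at each place above a prime $p \le p_0$;
\item $f$ has nodal reduction at every other finite place.
\end{itemize}
Each local condition has positive density; for the last, note that the Fermat hypersurface is smooth when $p>p_0 \ge d$. The local density at $v$ is $1-O((\Nm v)^{-2})$ for large $v$. By Fact~\ref{fact:ekedahl}, these forms have positive density.

They satisfy the hypotheses of~(a). At places above $p>p_0$, this is Theorem~\ref{thm:local} and Corollary~\ref{cor:localCH}. At places above $p \le p_0$, there is a local point by the Chevalley--Warning theorem and Hensel's Lemma. Moreover, Koll\'ar and Szab\'o~\cite{KS} proved that the degree map on $\CH_0$ is injective for any variety over a $p$-adic field with smooth, projective, separably rationally connected reduction.
\end{proof}

\begin{remark}
We have not proved Conjecture~(E) for almost all Fano hypersurfaces. What is missing is control of the classes, at places of worse than nodal reduction or of small residue characteristic, which do not lie in the subgroup generated by rational local points.
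\end{remark}

\end{document}
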